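\documentclass[12pt]{amsart}
\usepackage{amssymb}

\begin{document}
\newcommand{\nt}{\noindent}
\newcommand{\bs}{\medskip}
\newcommand{\ms}{\smallskip}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\tr}{\mathrm{tr}}

\title{Good Solutions of Diagonal Equations in Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Leung proved that, in a finite field with at least three nonzero
$d$th powers, $x_1^d+\cdots+x_n^d=0$ has a solution with all coordinates
nonzero whenever $n>d$. We show that $(n+1)(n+5)>12d$ suffices. If the $d$th
powers generate the field, the same condition suffices for {\it every\/}
equation $a_1x_1^d+\cdots+a_nx_n^d=b$ with nonzero coefficients $a_i$. There is
no restriction on the size of $d$ or of the field, and for infinitely many $d$
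the conclusion fails when $(n+1)(n+5)=12d$. We also find the order of magnitude
of the number of variables needed when the number of $d$th powers is fixed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K=\F_q$ be a finite field of characteristic $p$, and write $q-1=md$. The
nonzero $d$th powers in $K$ form the group $G$ of $m$th roots of unity.
Following [LL], we call a solution of
$$ a_1x_1^d+\cdots+a_nx_n^d=b \qquad (a_i\in \dot K,\ b\in K) \leqno (*) $$
{\it good\/} if no $x_i$ is zero, and we write $W_p(m)$ for the set of
$n\geq 0$ such that $0$ is a sum of $n$ elements of $G$. Apart from the
elementary case $m=2$, the main result of Lam and Leung [LL: (1.3)] is the
following.

\bs
\nt {\bf Theorem 1.1.} {\it If $m\geq 3$ and $n>d$, then
$x_1^d+\cdots+x_n^d=0$ has a good solution in $K$; that is, $n\in W_p(m)$.}

\bs
In this paper we obtain the sharp form of this estimate, and we extend it to all
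diagonal equations of degree $d$.

\bs
\nt {\bf Theorem 1.2.} {\it Assume that $m\geq 3$ and $K=\F_p(G)$. If
$$ (n+1)(n+5)>12d, \quad\mbox{or equivalently}\quad n>2\sqrt{3d+1}-3, $$
then every equation $(*)$ has a good solution in $K$.}

\bs
Replacing $K$ by $\F_p(G)$ cannot increase $d$. So for the equation in (1.1)
the hypothesis $K=\F_p(G)$ may be dropped.

\bs
\nt {\bf Corollary 1.3.} {\it If $m\geq 3$, then $W_p(m)$ contains every
positive integer $n$ with $(n+1)(n+5)>12d$.}

\bs
The least $n$ allowed here is $d+1$ for $d\leq 5$, and is smaller than $d+1$
for all $d\geq 6$. For $d=10,\,100,\,1000$ it is $9,\,32,\,107$. The examples
in \S2 show that ``$>$'' cannot be weakened to ``$\geq$'', even in (1.3), and
that neither hypothesis of (1.2) can be omitted. The extremal examples have
$m=3$. For larger values of Euler's function $\vf(m)$ the exponent $1/2$ can be
lowered, as follows.

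\bs
\nt {\bf Theorem 1.4.} {\it For each $r\geq 1$ there is a constant $C_r$ with
the following property. If $m\geq 2$, $\vf(m)\geq r$, $K=\F_p(G)$ and
$n\geq C_rd^{1/r}$, then every equation $(*)$ has a good solution in $K$. For
fixed $m$ and $r=\vf(m)$, the exponent $1/r$ is best possible.}

\bs
The closest results in the literature concern Waring's problem, in which all
$a_i=1$ and the variables may vanish. There the order of magnitude $\sqrt d$,
conjectured by Heilbronn, is known. Cipra, Cochrane and Pinner [CCP] proved it
for prime fields, along with the analogue of (1.4). Cochrane and Pinner [CP]
gave the bound $83\sqrt d$, and Cipra [Ci] treated general finite fields.
Cochrane and Cipra [CC] considered nonzero variables, still with all $a_i=1$;
their result is recalled in \S7.

For arbitrary coefficients, the addition theorems used in [CMS] and [Ti] give
bounds of about $d/2$, with zero coordinates allowed. Estimates for character
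sums ([Ko], [KS], [BGK]) also apply to arbitrary coefficients, and are very
strong when $m$ is large. They do not reach $\sqrt d$ for the smallest $m$,
where the character sums have almost no cancellation. For sums of two cosets of
$G$, see the recent paper [CCS].

\bs
Our method is to bound from below the growth of a set when one coset of $G$ is
added to it. Such a bound does not depend on the coset, which is why the
coefficients in $(*)$ cost nothing. The case $\vf(m)=2$ is treated in \S4 by an
isoperimetric argument on a torus, and the case $\vf(m)\geq 4$ in \S\S5--6.
Theorem 1.4 is proved in \S7.

Several of the tools are borrowed. The atoms in (5.1) are Hamidoune's [Ha]. The
averaging in (3.4) is in the manner of Babai and Szegedy [BS]. In \S6 we use the
ratio set argument of Glibichuk and Konyagin [GK], lattice arguments of the kind
found in [Ko] and [KS], and a form of Buser's inequality (compare [KKRT]).

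\section{Some Basic Examples}

For $A\subseteq K$ we write $k\ast A$ for the sumset $A+\cdots+A$ with $k$
summands. Let $\zeta$ be a generator of $G$, let $\zeta_m=e^{2\pi i/m}$ and
$\OO=\Z[\zeta_m]$, and let $\rho:\OO\to K$ be the homomorphism sending $\zeta_m$
to $\zeta$. Its kernel $\pp$ has norm $q$ when $K=\F_p(G)$.

\bs
\nt {\bf Example 2.1.} {\it The bound in\/} (1.2) {\it and\/} (1.3) {\it is
sharp.} Let $p\equiv 2\pmod 3$, $q=p^2$ and $m=3$. By [LL: (2.6)],
$W_p(3)=3\,{\mathbb N}+p\,{\mathbb N}$, and this set does not contain $n=2p-3$.
For this $n$ we have $(n+1)(n+5)=4(p^2-1)=12d$. The bound can also be exact in a
prime field. For $q=31$ and $m=3$, (1.3) gives all $n\geq 9$, while
$8\notin W_{31}(3)$ by [LL: (2.4)].

\bs
\nt {\bf Example 2.2.} {\it Both hypotheses in\/} (1.2) {\it are needed.} If
$\F_p(G)\neq K$, take $a_1\notin\F_p(G)$, $a_2=\cdots=a_n=1$ and $b=0$. Then
$(*)$ has no good solution for any $n$. If $m=2$ and $q=p$, then
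$n=p-2=2d-1$ is not in $W_p(2)$.

\bs
\nt {\bf Example 2.3.} {\it The exponent in\/} (1.4) {\it is sharp.} Fix $m$ and
let $r=\vf(m)$. Since $\OO$ has rank $r$, the set $n\ast G$ has $O(n^r)$
elements. So $n\ast G=K$ forces $n\gg d^{1/r}$.

If $m$ is a power of a prime $p_1$, the exponent is sharp already for vanishing
sums. Indeed, suppose $K=\F_p(G)$, $n\in W_p(m)$ and $p_1\nmid n$. A vanishing
sum of weight $n$ lifts to some $\alpha\in\pp$ with
$\alpha\equiv n\pmod{1-\zeta_m}$. Thus $\alpha\neq 0$, and taking norms gives
$q\leq n^r$.

\section{Sums of Cosets}

{\it From now on we assume that $K=\F_p(G)$ and $m\geq 2$; in\/} \S\S4--6
{\it we have $m\geq 3$.} An additive subgroup of $K$ that is stable under
multiplication by $G$ is an ideal, so it is $0$ or $K$. In particular
$D:=G-G$ generates $K$ additively.

Call $X\subseteq K$ {\it invariant\/} if $GX=X$, and in that case let $[X]$ be
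the number of cosets of $G$ in $X\setminus\{0\}$. For any $X$, put
$\delta_X(x)=|(X+x)\setminus X|$. This function is even and subadditive, and it
is unchanged if $X$ is replaced by its complement. If $X$ is invariant, it is
constant on cosets of $G$.

\bs
A pair $(S,T)$ of nonempty subsets of $K$ is {\it separated\/} if
$(S+G)\cap T=\emptyset$. Its {\it gap\/} is $\Delta=q-|S|-|T|$, so that
$|S+G|\leq|S|+\Delta$. The pair $(-T,-S)$ is then separated too, with the same
gap. Since $S+g$ and $S+g'$ both lie in $S+G$ for $g,g'\in G$, we have
$$ \delta_S(x)\leq k\Delta \qquad (x\in k\ast D). \leqno (3.1) $$

If $S$ and $T$ are invariant, the {\it width\/} of the pair is $w=d-[S]-[T]$,
and $\Delta\leq mw+1$. In this case no nonzero translation fixes $S+G$, because
the translations that do form a proper ideal. Kneser's Theorem [Kn] says that
$|X+Y|\geq|X|+|Y|-1$ when no nonzero translation fixes $X+Y$. Hence
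$\Delta\geq m-1$, and $w\geq 1$ if $m\geq 3$.

\bs
Suppose now that some equation $(*)$ has no good solution. Put $S_0=\{0\}$,
$$ S_i=a_1G+\cdots+a_iG, \qquad T_i=K\setminus S_i. $$
These sets are invariant and nonempty. For $1\leq i\leq n$, the pair
$P_i=(a_i^{-1}S_{i-1},\,a_i^{-1}T_i)$ is separated. Its gap is
$\Delta_i=|S_i|-|S_{i-1}|$ and its width is $w_i=[S_i]-[S_{i-1}]$. Thus
$$ [S_i]=w_1+\cdots+w_i, \qquad [T_i]\geq w_{i+1}+\cdots+w_n. \leqno (3.2) $$
This notation will stay in force. To prove (1.2), we must show that, for
$m\geq 3$,
$$ (n+1)(n+5)\leq 12d. \leqno (3.3) $$
Since every $w_i\geq 1$, we have $n\leq d$. This gives (3.3) when $d\leq 5$,
and (3.3) is trivial when $n=1$. {\it In\/} \S\S4--6 {\it we may therefore assume
that $d\geq 6$ and $n\geq 2$.}

\bs
We end this section with a general growth estimate. For $x\in K$, let $j(x)$ be
the least $j\geq 0$ with $x\in G+j\ast D$, and call $2j(x)+1$ the {\it length\/}
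of $x$. For a probability measure $\nu$ on $K$, let $\ell(\nu)$ be the mean
length. Let $\Lambda(\nu)$ be the maximum of $|\sum_x\nu(x)\chi(x)|$ over the
nontrivial additive characters $\chi$. Define
$$ \tau=\inf\,\Big\{\frac{\ell(\nu)}{1-\Lambda(\nu)}:\ \Lambda(\nu)<1\Big\},
   \qquad \omega(X)=\frac{|X|}{q-|X|}. $$

\bs
\nt {\bf Lemma 3.4.} {\it For $1\leq i\leq n$, we have
$\omega(S_i)\geq e^{2/\tau}\,\omega(S_{i-1})$.}

\bs
\nt {\bf Proof.} Write $P_i=(S,T)$, $\Delta=\Delta_i$, and define $t\geq 0$ by
$$ e^{2t}=\frac{\omega(S_i)}{\omega(S_{i-1})}
   =\frac{(q-|S|)(q-|T|)}{|S||T|}=1+\frac{q\Delta}{|S||T|}. $$
By (3.1), $|(S+x)\cap T|\leq j(x)\Delta$. Take any $\nu$, and write
$\ell(\nu)=2J+1$ and $\Lambda=\Lambda(\nu)$. Fourier expansion, Cauchy--Schwarz
and Parseval give
$$ J\Delta\geq\sum_x\nu(x)\,|(S+x)\cap T|\geq\frac{|S||T|}{q}\,(1-\Lambda e^t). $$
Hence $J(e^{2t}-1)\geq 1-\Lambda e^t$, that is,
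$2J\sinh t+1-e^{-t}\geq 1-\Lambda$.

Suppose that $(2J+1)t<1-\Lambda$. Then $t\leq 1$ and $2Jt\leq 1$. From
$\sinh t\leq t+t^3/5$ and $1-e^{-t}\leq t-t^2/3$ we get
$2J\sinh t+1-e^{-t}\leq(2J+1)t$, a contradiction. So
$t\geq(1-\Lambda)/\ell(\nu)$ for every $\nu$. \qed

\section{The Case $\vf(m)=2$}

Here $m=3,\,4$ or $6$, and $\OO$ is a lattice in ${\mathbb C}$. Joining points
whose difference is a unit gives the plane triangular or square grid. Its
quotient by $\pp$ is a graph with vertex set $K$, embedded in the torus
${\mathbb C}/\pp$.

Say that $X\subseteq K$ {\it lifts\/} if every closed walk in $X$ is
contractible on the torus. Lifting one component at a time, we then obtain a set
$\tilde X\subseteq\OO$, mapped bijectively onto $X$ by $\rho$, such that
$$ z\in\tilde X,\ \ u \mbox{ a unit},\ \ \rho(z+u)\in X
   \ \Longrightarrow\ z+u\in\tilde X. \leqno (4.1) $$

\bs
\nt {\bf Lemma 4.2.} {\it If $X$ and $Y$ are disjoint and $X$ is invariant, then
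$X$ or $Y$ lifts.}

\bs
\nt {\bf Proof.} Otherwise $X$ and $Y$ contain closed walks with nonzero
homology classes $\alpha,\beta\in\pp$. By invariance, $X$ also contains one of
class $\zeta_m\alpha$. One of $\alpha$, $\zeta_m\alpha$ is not a real multiple of
$\beta$. The corresponding walk has nonzero intersection number with the walk in
$Y$. Since the graph is embedded, the two walks share a vertex, which is
impossible. \qed

\bs
\nt {\bf Proposition 4.3.} {\it Let $(S,T)$ be an invariant separated pair, with
gap $\Delta$ and width $w$.}

(1) {\it If $m=3$, then $\min\{|S|,|T|\}\leq\binom{\Delta}{2}$.}

(2) {\it If $m=4$ or $6$, then $\min\{[S],[T]\}\leq 3w^2/2$.}

\bs
\nt {\bf Proof.} (1) The sets $(1-\zeta)^{-1}S$ and $(1-\zeta)^{-1}(T-1)$ are
disjoint, so one of them lifts. Passing to $(-T,-S)$ if necessary, we may assume
that $X=(1-\zeta)^{-1}S$ lifts. We have $(1-\zeta)^{-1}(G-1)=\rho(E)$, where
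$E=\{0,-1,\zeta_3^2\}$. The nonzero differences of $E$ are units, so by (4.1)
$\rho$ is injective on $\tilde X+E$. Therefore
$|\tilde X+E|=|S+G|\leq|\tilde X|+\Delta$.

Choose coordinates on $\OO$ in which $E=\{(0,0),(1,0),(0,1)\}$. Let the nonempty
rows of $\tilde X$ have heights $y_1<\cdots<y_k$ and sizes $c_1,\dots,c_k$, and
fix $j$. The set $\tilde X+E$ has at least $c_i+1$ points at height $y_i$ for
$i\leq j$, and at least $c_i$ points at height $y_i+1$ for $i\geq j$. These
heights are distinct, so $\Delta\geq j+c_j$. Summing over $j$ gives
$|S|\leq\binom{\Delta}{2}$. (This plane inequality is a classical one; it is a
case of Macaulay's bound for Hilbert functions.)

\ms
(2) Put $u=1+\zeta$ and $v=1-\zeta$. Then
$-1+\{0,u\}+\{0,v\}=\{\pm 1,\pm\zeta\}\subseteq G$. Hence $S-1+\{0,u\}$ is
disjoint from $T\cup(T-v)$, and so
$$ \delta_S(u)+\delta_T(v)\leq\Delta\leq mw+1. $$
Since $m$ is even, one of the two terms on the left is at most $mw/2$. Thus
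$u^{-1}S$ or $v^{-1}T$ is an invariant set $X$ with
$\delta_X(1)=\delta_X(\zeta)\leq mw/2$.

By (4.2), either $X$ or its complement lifts; call that set $Y$. Consider the
lines parallel to $1$ that meet $\tilde Y$. By (4.1), the last point $z$ of
$\tilde Y$ on such a line has $\rho(z)+1\notin Y$. So there are at most $mw/2$
of these lines, and the same holds for the direction $\zeta_m$. It follows that
$\min\{|S|,|T|\}\leq|Y|\leq m^2w^2/4$. Dividing by $m\leq 6$ gives (2). \qed

\bs
\nt {\bf Proof of (3.3) for $\vf(m)=2$.} Put $k_i=\min\{i,\,n+1-i\}$.

First let $m=3$, and set $\Delta_0=1$ and $\Delta_{n+1}=|T_n|\geq 1$. We claim
that $\Delta_i\geq k_i+1$ for $0\leq i\leq n+1$. Indeed, by induction on
$k=k_i\geq 1$, both $|S_{i-1}|=\sum_{j<i}\Delta_j$ and
$|T_i|=\sum_{j>i}\Delta_j$ are at least $1+\cdots+k=\binom{k+1}{2}$, and
(4.3)(1) applies. Summing over $i$, we get
$$ q\geq(n+3)^2/4 \ \ (n \mbox{ odd}), \qquad
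   q\geq(n/2+1)(n/2+2) \ \ (n \mbox{ even}). $$
The second inequality is strict, since $q\equiv 1\pmod 3$. So in both cases
$12d+4=4q\geq(n+3)^2$, which is (3.3).

Now let $m=4$ or $6$. We have $w_1,w_n\geq 1$, and we claim that
$w_i\geq(k_i+1)/3$ for all $i$. If $k=k_i\geq 2$, then by induction and (3.2),
both $[S_{i-1}]$ and $[T_i]$ are at least
$1+\sum_{j=2}^{k-1}(j+1)/3=k(k+1)/6$. By (4.3)(2), $9w_i^2\geq k(k+1)$, and so
the integer $3w_i$ is at least $k+1$. Since $\sum_{i=1}^nk_i\geq n(n+2)/4$, we
conclude that
$$ d\geq\frac23+\sum_{i=1}^n\frac{k_i+1}{3}\geq\frac{n^2+6n+8}{12}, $$
which proves (3.3). \qed

\section{The Case $\vf(m)\geq 4$}

{\it In this section and the next, $\vf(m)\geq 4$ and $d\geq 6$.} So $m=5$ or
$m\geq 7$, and $q\geq 6m+1$. We begin by improving on Kneser's Theorem.

\bs
\nt {\bf Lemma 5.1.} {\it Every separated pair with $|S|,|T|\geq 2$ has gap at
least $m+2$.}

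\bs
\nt {\bf Proof.} Put $R(x)=|G\cap(G+x)|=m-\delta_G(x)$. This function is
constant on cosets of $G$, and its sum over a set of coset representatives in
$\dot K$ is $m-1$. We first show that
$$ \delta_G(x)\geq\max\{4,\,(m+1)/3\} \qquad (x\neq 0). \leqno (5.2) $$
The set $\pm G\cup\{0\}$ is not closed under addition, since otherwise it would
be $K$. Choose $z$ outside it which is a sum of two of its elements. Then
$\delta_G(xz)\leq 2\delta_G(x)$ and $R(x)+R(xz)\leq m-1$. Hence
$\delta_G(x)\geq(m+1)/3$, which gives (5.2) for $m\geq 9$.

If $m=7$, then $p\neq 2$ because $q\neq 8$. So $x$ and $-x$ lie in different
cosets, and $R(x)\leq 3$.

If $m=5$ and $R(x)\geq 2$, or if $m=8$ and $R(x)\geq 5$, there is a relation
$g_1+g_2=g_3+g_4$ in $G$ with $\{g_1,g_2\}\neq\{g_3,g_4\}$. For $m=8$ we may take
$g_1\neq\pm g_2$ and $g_3\neq\pm g_4$. The relation lifts to a nonzero
$\alpha\in(1-\zeta_m)\pp$. The mean of the squared absolute values of the four
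conjugates of $\alpha$ is at most $10$ for $m=5$, and at most $8$ for $m=8$.
Taking norms gives $5q\leq 100$ or $2q\leq 64$, contrary to $q\geq 6m+1$. This
proves (5.2).

\ms
Let $\kappa$ be the least gap of a separated pair with $|S|,|T|\geq 2$, and
suppose that $\kappa\leq m+1$. Among such pairs with gap $\kappa$, choose
$(A,B)$ with $a=|A|$ least. Then $a\leq|B|$ by symmetry. We have $a\geq 3$, since
$a=2$ would give $\kappa\geq m+2$ by (5.2).

Let $(A',B')=(gA+x,\,gB+x)$, where $g\in G$ and $x\in K$. {\it If
$|A\cap A'|\geq 2$, then $A'=A$.} To see this, note that $(A\cap A',B\cup B')$
is separated, and so has gap at least $\kappa$. This gives
$|B\cap B'|\geq|B|-a+|A\cap A'|\geq 2$. Hence $(A\cup A',B\cap B')$ also has gap
at least $\kappa$. The two gaps add up to $2\kappa$, so both equal $\kappa$, and
$A\cap A'=A$ by minimality.

Let $G_0$ be the group of $g\in G$ such that $gA$ is a translate of $A$, and let
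$e=|G_0|$. By what we have just shown, a coset of $G$ contains at most $e$
elements of $A-A$. Therefore
$$ \sum_{0\neq x\in A-A}R(x)\leq e(m-1). \leqno (5.3) $$

\ms
\nt {\it Case 1. No nonzero translation fixes $A$.} Then the nonzero differences
of $A$ are all distinct. By (5.3) and inclusion-exclusion,
$|A+G|\geq am-e(m-1)/2$, so $\kappa\geq(a-e/2)(m-1)$. The maps $x\mapsto gx+c$
that preserve $A$ form a cyclic group of order $e$. This group fixes a point of
$K$ and acts freely on the other points, so $e\leq a$. Thus
$\kappa\geq 2(m-1)$ unless $a=e=3$. In that event $m\geq 9$ and
$\kappa\geq 3(m-1)/2$. Either way $\kappa\geq m+2$, a contradiction.

\ms
\nt {\it Case 2. Some nonzero translation fixes $A$.} Then $A$ meets its
translate by any element of $A-A$ in at least two points, and so equals that
translate. We may thus take $A$ to be an additive subgroup. It is a vector space
over $F=\F_p(G_0)$, and $e$ divides $a-1$.

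Let $t$ be the number of cosets of $A$ that meet $G$. Then $t\geq 2$, because
$D$ generates $K$, and $a(t-1)\leq\kappa\leq m+1$. Also $t\geq e$, because $G_0$
acts freely on the nonzero elements of $K/A$. Counting the pairs of elements of
$G$ that lie in a common coset of $A$, we get
$$ m^2/t\leq m+\sum_{0\neq x\in A}R(x)<m(e+1). $$
Hence $t(e+1)\geq m+1$.

Suppose that $a\geq 2e+1$. Then
$$ \kappa\geq(2e+1)(t-1)=t(e+1)+e(t-2)-1\geq m+e(t-2), $$
so $e(t-2)\leq 1$. Since $e\leq t$, $e\,|\,m$ and $5\leq m<t(e+1)$, this leaves
only $t=3$, $e=1$, $m=5$, $a=3$. But then $R(x)\leq 1$ for $x\neq 0$ by (5.2),
and the count above reads $25/3\leq 7$, which is false.

So $a=e+1$. Then $F=G_0\cup\{0\}$, and $A$ is a line over $F$. If
$[K:F]\leq 2$, then $q\leq a^2\leq 3a(a-2)\leq 3(m+1)$, which is too small. If
$[K:F]\geq 3$, the image of $G$ in $K/A$ contains the nonzero points of two
lines, so $t\geq 2e$. The number $z=at-m=|(A+G)\setminus G|$ is at most $a+1$,
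and it is at least $\max\{4,(m+1)/3\}$ by (5.2). Hence
$$ a(2a-3)\leq m+1\leq 3(a+1). $$
This forces $a=3$, $z=4$ and $m=3t-4\leq 11$. As $m$ is even and $t\geq 4$, we
get $m=8$. Since $p=3$, this means $q=9$, a final contradiction. \qed

\bs
By (5.1), an invariant separated pair with $[S],[T]\geq 1$ has width at least
$2$. This has two consequences. First,
$$ [c_1G+\cdots+c_kG]\geq\min\{d,\,2k-1\} \qquad (c_i\in\dot K). \leqno (5.4) $$
Second, $w_i\geq 2$ for $1<i<n$, so $d\geq 2n-2$. Since
$(n+1)(n+5)\leq 24(n-1)$ for $2\leq n\leq 16$, this proves (3.3) for such $n$.
For larger $n$ we need the following estimate, whose proof is deferred to \S6.

\bs
\nt {\bf Mixing Lemma 5.5.} {\it We have $\tau\leq y$, where
$y:=\max\{7,\,(6d)^{1/3}\}$.}

\bs
\nt {\bf Proof of (3.3) for $\vf(m)\geq 4$.} We may assume that $n\geq 17$. Put
$z=n+3$. As $q/m<d+1/3$, it suffices to show that $q/m\geq z^2/12$.

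Let $s=2k-1$, where $1\leq k\leq n/2$. By (3.2), both $S_k$ and $T_{n-k}$ have
at least $sm$ elements. Applying (3.4) to the $n-2k$ steps from $S_k$ to
$S_{n-k}$, and taking square roots, we obtain
$$ q/m\geq s\,\big(1+e^{(n-1-s)/y}\big). \leqno (5.6) $$

If $y=7$, take $s=9$. The function $9(1+e^{(n-10)/7})-(n+3)^2/12$ is positive at
$n=17$, has positive derivative there, and is convex from there on. So we are
done.

If $y>7$, then $12d=2y^3$. We may assume that $z^2>2y^3$, since otherwise (3.3)
holds. Take $s$ odd with $|s-y|\leq 1$. Then $s\leq n-1$, and
$se^{-s/y}\geq 0.98\,y/e$. Using $e^x\geq(ex/4)^4$, we deduce from (5.6) that
$$ \frac qm\geq 0.98\,y\,e^{-11/7}e^{z/y}
   \geq 0.98\,e^{-11/7}\Big(\frac e4\Big)^4\frac{z^4}{y^3}
   >\frac{z^4}{24y^3}>\frac{z^2}{12}. $$
This completes the proof of Theorem 1.2, subject to (5.5). \qed

\section{Character Sums over $m$th Roots of Unity}

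We now prove the Mixing Lemma. Put $r=\vf(m)$. Let $h=m$ if $m$ is odd, and
$h=m/2$ if $m$ is even. Since $q/m\leq d+1/5$, we have
$$ q/m\leq 1.004\,y^3/6. \leqno (6.1) $$
Let $\mu$ be the uniform measure on $G$, and write
$\Lambda(\mu)=\lambda=1-\ve$. Then $\ve>0$, because $D$ generates $K$, and
$\tau\leq 1/\ve$. {\it We may therefore assume that $\ve<1/y\leq 1/7$.}

Let $\lambda$ be attained at the character $\chi(x)=\exp(2\pi i\,\tr(ax)/p)$,
where $a\neq 0$ and ``tr'' is the trace to $\F_p$. Let $2\pi c$ be an argument of
$\sum_{g\in G}\chi(g)$. Choose $\theta_j\in[-1/2,1/2]$, for $j\in\Z/m\Z$, with
$$ \theta_j+c\equiv\tr(a\zeta^j)/p \pmod 1. \leqno (6.2) $$
If $m$ is even, the character sum is real. We then take $c\in\{0,1/2\}$ and
arrange that $\theta_{j+h}=-\theta_j$. In all cases,
$$ \ve=\frac1m\sum_j(1-\cos 2\pi\theta_j). $$

Put $\sigma^2=\frac1m\sum_j\theta_j^2$. The function
$\psi(t)=(1-\cos 2\pi t)/t^2$ decreases on $(0,1/2]$, so
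$\ve\geq\psi(t)\sigma^2$ if all $|\theta_j|\leq t\leq 1/2$. We shall use the
values $\psi(1/2)=8$ and $\psi(7^{-1/2})>12$, and the fact that $\psi(t)>16.6$
when $1-\cos 2\pi t<6/7$.

\bs
\nt {\it Case 1. $r=4$.} Here $m=5,8,10,12$ and $h=5,4,5,6$, respectively. Each
$1-\cos 2\pi\theta_j$ is at most $h\ve<6/7$. So $\ve\geq 16.6\,\sigma^2$, and in
particular $\sigma<0.094$.

We may assume that $\theta$ sums to zero on every coset of every subgroup of
prime order in $\Z/m\Z$. For order $2$ this holds by construction. For $m=10$
and $m=12$, the sum over a coset of odd prime order lies in $\frac12\Z$ by (6.2).
By Cauchy--Schwarz it has absolute value at most $5\sigma<1/2$, so it vanishes.
For $m=5$ we subtract from $\theta$ its mean. This only changes $c$, and does not
increase $\sigma$.

It follows that $\theta_j=\mathrm{Tr}(\xi\zeta_m^j)$ for some nonzero
$\xi\in{\mathbb Q}(\zeta_m)$, where Tr is the trace to ${\mathbb Q}$. An element
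of $(1-\zeta_m)\pp$ is an integer combination of the $\zeta_m^j$ with coefficient
sum zero, and the same combination of the $\zeta^j$ vanishes in $K$. By (6.2),
$\xi(1-\zeta_m)\pp$ therefore lies in the inverse different. So the norm of
$\xi$ has absolute value at least $1/(qE)$, where $E$ is $\Phi_m(1)$ times the
discriminant of ${\mathbb Q}(\zeta_m)$.

The four values of $E$ are $625,\,512,\,125,\,144$, and in each case
$hmE\leq 2^{14}$. Since $\sigma^2$ is the sum of the squared absolute values of
the conjugates of $\xi$, we get $\sigma^4\geq 16/(qE)$. Therefore
$$ \frac{h}{\ve^2}\leq\frac{1024}{16.6^2}\cdot\frac qm. \leqno (6.3) $$

Next choose an odd integer $M=2k+1$ with $1\leq M\ve\leq 3/2$. Let $\nu$ be the
distribution of $g_0+\sum_{i=1}^k(g_i-g_i')$, where the terms are independent
and uniform in $G$. Then $\Lambda(\nu)=\lambda^M\leq e^{-M\ve}$. Collect the
terms of this sum as $\sum_{j=0}^{h-1}Z_j\zeta^j$ with $Z_j\in\Z$, using
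$\zeta^h=-1$ if $m$ is even. The length of the sum is at most $\sum_j|Z_j|$.

The mean of $\cos(Z_jt)$ is a product of factors $1-\beta(1-\cos t)$, with each
$\beta\leq 1/2$ and $\sum\beta\leq M/h$. (For even $m$ there are $M$ factors with
$\beta=1/h$. For odd $m$ there is one with $\beta=1/m$, and there are $k$ with
$\beta=2(m-1)/m^2$.) Put $x=\tan(t/2)$. Each factor is at least
$(1+2\beta x^2)^{-1}\geq e^{-2\beta x^2}$. By Fej\'er's formula
$$ |Z|=\frac1\pi\int_0^\pi\frac{1-\cos Zt}{1-\cos t}\,dt \qquad (Z\in\Z), $$
the mean of $|Z_j|$ is at most
$$ \frac1\pi\int_0^\infty\frac{1-e^{-2Mx^2/h}}{x^2}\,dx=\sqrt{\frac{2M}{\pi h}}. $$
So $\ell(\nu)^2\leq 2hM/\pi$. As $x/(1-e^{-x})^2<2.51$ on $[1,3/2]$, we find
that $\tau^2\leq 1.6\,h/\ve$. Combining this with $\tau\leq 1/\ve$, (6.3) and
(6.1), we get
$$ \tau^3\leq 1.6\,h/\ve^2\leq 5.95\,q/m\leq y^3. $$

\bs
\nt {\it Case 2. $r\geq 6$ and $h\leq 4y$.} We show that $\ve<1/y$ is
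impossible. Let $V$ be the real vector space spanned by the cyclic shifts of
$\theta$, together with the constant vector $\mathbf 1$ if $m$ is odd. Put
$N=\dim V\leq h$ and $L=N\sigma^2$.

\bs
\nt {\bf Lemma 6.4.} {\it We have $\theta_j^2\leq L$ for all $j$. If $m$ is
even, then $N\geq r$ and $L^N\geq 1/(4q^2)$. If $m$ is odd, then $N\geq r+1$ and
$NL^{N-1}\geq 1/q^2$.}

\bs
\nt {\bf Proof.} The orthogonal projection onto $V$ commutes with the shift, so
its diagonal entries all equal $N/m$. By Cauchy--Schwarz,
$\theta_j^2\leq(N/m)\,m\sigma^2=L$.

Let $P(X)=\sum_{j=0}^{m-1}p(\theta_j+c)X^j\in\Z[X]$. Since $\zeta$ generates $K$,
expanding the trace gives $P(\zeta^{-1})=ma\neq 0$ in $K$. So $\Phi_m$ does not
divide $P$. Hence all $r$ Fourier coefficients of $\theta$ at primitive $m$th
roots of unity are nonzero. This gives the lower bounds for $N$.

For even $m$, any $N$ consecutive shifts of $\theta$ form a basis of $V$. For odd
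$m$, so do $\mathbf 1$ and any $N-1$ consecutive shifts. Restrict such a basis to
$N$ consecutive coordinates, and take the resulting vectors as the rows of a
square matrix. This matrix is nonsingular, since the elements of $V$ satisfy a
monic linear recurrence of order $N$.

Suppose $m$ is even. By (6.2), the columns lie in the lattice generated by
$\Z^N$, by $c\mathbf 1$, and by the vectors $(\tr(a\zeta^ix)/p)_{0\leq i<N}$ with
$x\in K$. This lattice contains $\Z^N$ with index at most $2q$. So the
determinant has absolute value at least $1/(2q)$. If $m$ is odd, we first add
$c\mathbf 1$ to the other rows, and get the bound $1/q$ in the same way.

Finally, by averaging, we can choose the $N$ coordinates so that the rows coming
from $\theta$ have mean squared norm at most $L$. Hadamard's inequality then
gives the result. \qed

\bs
Put $\gamma=12$ if $N\leq 12$, and $\gamma=8$ otherwise. We claim that
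$\ve\geq\gamma\sigma^2$. This is clear if $\gamma=8$, and it follows from
$\theta_j^2\leq L$ if $L\leq 1/7$. If $N\leq 12$ and $L>1/7$, then
$t=\min\{\sqrt L,1/2\}$ would give
$\ve\geq\psi(t)L/N\geq t^2\psi(t)/12>1/7$, which we have excluded.

Thus $L<N/(\gamma y)$. By (6.4), $(\gamma y/N)^N$ is less than $4q^2$ for even
$m$, and less than $\gamma yq^2$ for odd $m$. By (6.1),
$$ (\gamma y/N)^N<16h^2y^6/35 \ \ (m \mbox{ even}), \qquad
   (\gamma y/N)^N<\gamma h^2y^7/35 \ \ (\mbox{all } m). \leqno (6.5) $$
We check that this fails for every possible $N$.

\ms
\nt (1) $N=6$. Then $m$ is even and $r=6$, so $h\leq 9$. The first inequality in
(6.5) gives $64y^6<38y^6$.

\ms
\nt (2) $N=7$. Again $r=6$ and $h\leq 9$. The second inequality gives
$43y^7<28y^7$.

\ms
\nt (3) $8\leq N\leq 12$. Then $r\leq 12$, so $h\leq 21$. The left side of the
second inequality increases with $N$ in this range, so it is at least
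$(3y/2)^8>25y^8$. The right side is less than $152y^7<22y^8$.

\ms
\nt (4) $13\leq N\leq 4y$. The right side is less than $3.7y^9$. The logarithm of
the left side is concave in $N$, so the left side is at least
$\min\{(8y/13)^{13},\,2^{4y}\}$. For $y\geq 7$, both of these numbers exceed
$4y^9$.

\bs
In the remaining cases we use Parseval's identity. If $\nu$ is invariant under
$G$, the absolute value of its Fourier transform is constant on cosets of
$\pm G$. Hence
$$ \Lambda(\nu)^2\leq\frac{1}{|\pm G|}\Big(q\sum_x\nu(x)^2-1\Big). \leqno (6.6) $$

\bs
\nt {\it Case 3. $p=2$.} Write $q=2^f$. The character $\chi$ is not constant on
$f+1$ consecutive powers of $\zeta$, since their differences span $K$. So it
takes each of the values $\pm 1$ on at least $m/(f+1)$ elements of $G$. This
gives $\ve\geq 2/(f+1)$, and so $q>2^{2y-1}$. On the other hand, (6.6) gives
$(6/7)^2<\lambda^2\leq d/m$. Therefore $q<1.37d^2+1<y^6/26$. These two bounds on
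$q$ are incompatible for $y\geq 7$.

\bs
\nt {\it Case 4. $p$ is odd and $h>4y$.} Here $|\pm G|=2h>8y$ and $m>4y$.

Suppose first that $y\leq 11$, and let $\nu$ be uniform on $G+D$. Then
$\ell(\nu)\leq 3$, and $|G+D|\geq 5m$ by (5.4). By (6.6) and (6.1),
$\Lambda(\nu)\leq y/15.4$. Since $3/y+y/15.4<1$ on $[7,11]$, we get
$\tau\leq y$.

Now let $y>11$. Put $k=\lceil y/21\rceil\leq d$ and $X=k\ast G$, so that
$|X|\geq km$ by (5.4). For $\xi\in K$, let $C(\xi)$ be the number of solutions of
$$ x+\xi g=x'+\xi g' \qquad (x,x'\in X,\ \ g,g'\in G,\ \ g\neq g'). $$
Then $\sum_\xi C(\xi)\leq|X|^2m^2$. Let $Q$ be the nonempty set on which $C$ is
positive. {\it There exists $\xi\in Q+G$ with $C(\xi)\leq|X|^2m^2/q$.} If $Q=K$,
this follows by averaging. Otherwise $Q+G\not\subseteq Q$, because $G$ generates
$K$ additively, and we can even get $C(\xi)=0$.

Write $\xi=v/u+g_0$, where $0\neq u\in D$, $v\in X-X=k\ast D$ and $g_0\in G$. Let
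$\nu_0$ be the distribution of
$$ u(x+\xi g)=ux+vg+ug_0g, $$
where $x\in X$ and $g\in G$ are independent and uniform. Since $X$ is invariant,
$ux\in X-X$. So $\nu_0$ is an invariant measure supported on $(2k+1)\ast D$.
Moreover, $\sum_x\nu_0(x)^2\leq 1/(|X|m)+1/q$. By (6.6) and (6.1),
$$ \Lambda(\nu_0)^2\leq\frac{q}{2hkm^2}\leq\frac{1.004\,y}{192\,k}<\frac19. $$
The translate $\nu$ of $\nu_0$ by $1$ has $\Lambda(\nu)<1/3$ and
$\ell(\nu)\leq 4k+3\leq 2y/3$. Hence $\tau\leq y$.

\bs
This proves the Mixing Lemma, and with it Theorem 1.2.

\section{The Exponent $1/\vf(m)$}

We shall use the following theorem of Cochrane and Cipra [CC]. {\it If $m>1$ and
some sumset $k\ast G$ equals $K$, then this happens for some
$k\leq 633\,(2d)^{\log 4/\log m}$.} The hypothesis holds here, since $D$
generates $K$.

\bs
\nt {\bf Proof of (1.4).} The last assertion is Example 2.3. For the rest,
suppose that some equation $(*)$ has no good solution, and use the notation of
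\S3. We may assume that $n\geq 2$. Both $S_1$ and $T_{n-1}$ have at least $m$
elements, so (3.4) gives $n\leq 2+\tau\log d$.

If $k\ast G=K$, then $G+(k-1)\ast D=K$, and the uniform measure on $K$ shows
that $\tau<2k$. For $m\geq 4^{r+1}$, the theorem just quoted therefore yields
$$ n\leq 2+1266\,(2d)^{1/(r+1)}\log d=O_r(d^{1/r}). $$

Only finitely many $m$ remain. So it suffices to prove that $n=O(q^{1/r})$ when
$m$ is fixed and $r=\vf(m)$. The implied constants may now depend on $m$. We use
coordinates on $\OO$ relative to the basis $1,\zeta_m,\dots,\zeta_m^{r-1}$, as in
[Bo] and [CCP].

By the pigeonhole principle, $\pp$ contains a nonzero $\alpha$ whose coordinates
have absolute value at most $q^{1/r}$. Reducing modulo $\alpha\OO$, we see that
every element of $K$ is the image of an element with coordinates $O(q^{1/r})$.
Now $(1-\zeta)K=K$ and $\pm(1-\zeta)\zeta^j\in D$. So $K=k\ast D$ for some
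$k=O(q^{1/r})$, and hence $\tau=O(q^{1/r})$.

Next let $(S,T)$ be a separated pair with $|S|\leq c_0q$, where
$c_0=(2r)^{-r}/3$. Put $R=\lceil(2|S|)^{1/r}\rceil$, and let $B\subseteq\OO$
consist of the elements with all coordinates in $[0,R)$. Differences of elements
of $B$ have norm at most $(rR)^r<q$, so $\rho$ is injective on $B$. Thus
$(1-\zeta)\rho(B)$ is a subset of $(rR)\ast D$ with at least $2|S|$ elements.
Since $\sum_{x\in K}|S\cap(S+x)|=|S|^2$, one of these elements $x$ has
$\delta_S(x)\geq|S|/2$. By (3.1), the gap of the pair satisfies
$\Delta\gg|S|^{1-1/r}$. By symmetry, the same holds with $T$ in place of $S$.

Consequently $|S_i|^{1/r}-|S_{i-1}|^{1/r}\gg 1$ whenever $|S_{i-1}|\leq c_0q$,
and $|T_{i-1}|^{1/r}-|T_i|^{1/r}\gg 1$ whenever $|T_i|\leq c_0q$. There are only
$O(q^{1/r})$ indices $i$ of these two kinds. For the other indices,
$\omega(S_{i-1})$ and $\omega(S_i)$ lie between two positive constants, so by
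(3.4) there are only $O(\tau)$ of them. Hence $n=O(q^{1/r})$. \qed

\bs
\nt {\bf Remark 7.1.} We have not determined the best constant for an individual
$m$ with $\vf(m)\geq 4$. One may ask whether
$n\geq\vf(m)\,(q^{1/\vf(m)}-1)$ always suffices when $K=\F_p(G)$. This is so for
$m=2$ by the Cauchy--Davenport Theorem, and for $m=3,4,6$ by (1.2). If $m$ is
prime and $p$ is a primitive root modulo $m$, the proposed bound is
$(m-1)(p-1)$, which cannot be lowered, by [LL: (2.6)].

\end{document}
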